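# Fragmentation of Scalar Stop Particles at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-like splitting functions of QCD with a colour-triplet scalar are derived to two loops in the $\overline{\rm MS}$ scheme. They comprise the $O(\alpha_s^2)$ corrections to $\tilde t\to\tilde t$, $\tilde t\to g$ and $g\to\tilde t$, the transitions that first open at this order, the dependence on the quartic stop coupling, and the stop contributions to the quark and gluon kernels. With the one-loop initial conditions and coefficient functions, which are also given, they determine the stop energy spectrum in $e^+e^-$ annihilation to next-to-leading logarithmic accuracy.

---

**Introduction.** A stop that is much lighter than the gluino and the other squarks acts, over a wide range of scales, as one triplet scalar added to QCD. When it is produced with an energy far above its mass $m$, it loses part of that energy in a collinear shower before it decays or hadronizes. Beenakker, Höpker and Zerwas [1] computed the distributions for $e^+e^-\to\tilde t\,\tilde t^*g$. From them they obtained the lowest-order splitting functions and the leading-logarithmic energy loss. The lowest-order kernels of the full supersymmetric theory are given in Ref. [2].

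For quarks and gluons the two-loop kernels date from 1980 [3], and four loops have now been reached [4]. Much less is available for scalars. Unintegrated second-order splitting functions of scalar QCD were obtained recently [5]. Higher-loop evolution kernels involving scalars are known in extended super Yang–Mills theories [6] and in models without gauge fields [7]. To our knowledge the evolution kernels of a coloured scalar in QCD are known only at lowest order. In this note we derive all of them at two loops, eqs. (22)–(29).

We take $n_f$ massless quarks and one stop with potential $\frac12\lambda(\tilde t^\dagger\tilde t)^2$. The ratio $\eta=\lambda/g_s^2$ is counted as order one. As in Ref. [1], the gluino is assumed heavy. Electroweak and Yukawa interactions are neglected. With $a=\alpha_s/2\pi$, the fragmentation functions obey

$$\frac{dD_i}{d\ln\mu^2}=\sum_j\big(aP_{ij}+a^2P^{(1)}_{ij}\big)\otimes D_j ,\tag{1}$$

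where the first index labels the parent. The colour factors are $C_F=4/3$, $C_A=N=3$ and $T=1/2$. A bar denotes $\bar z=1-z$, and

$$L=\ln z,\quad \bar L=\ln\bar z,\quad {\rm Li}={\rm Li}_2(\bar z),$$

$$p=\frac{2z}{\bar z},\quad f=\frac{2\bar z}{z},\quad h=z\bar z,\quad p_q=\frac{1+z^2}{\bar z},\quad p_g=\frac z{\bar z}+\frac{\bar z}z+h .$$

We first recall the lowest-order kernels in $4-2\epsilon$ dimensions, $P(z;\epsilon)=P+\epsilon P'+\dots$:

$$\begin{aligned}
&P_{\tilde t\tilde t}=C_Fp,&&P_{\tilde tg}=C_Ff,&&P_{g\tilde t}=\frac{Th}{1-\epsilon},\\
&P_{qq}(z)=P_{qg}(\bar z)=C_F(p_q-\epsilon\bar z),&&P_{gg}=2C_Ap_g,&&P_{gq}=T\Big(1-\frac{2h}{1-\epsilon}\Big).
\end{aligned}\tag{2}$$

Let $P_k$ be the sum over all branchings of a parton $k$ with Casimir $C_k$, including the factor $\frac12$ for $g\to gg$. If gluon momentum fractions are kept above a small cut $\delta$, then

$$\int d\xi\,(\xi\bar\xi)^{-\epsilon}P_k(\xi;\epsilon)=-B_k-2C_k\ln\delta+\epsilon\big[C_k\ln^2\delta+2\zeta_2C_k-K_k\big]+O(\epsilon^2),\tag{3}$$

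$$\begin{aligned}
&B_{\tilde t}=2C_F,&&B_q=\tfrac32C_F,&&B_g=\beta_0=\tfrac{11}6C_A-\tfrac23Tn_f-\tfrac16T,\\
&K_{\tilde t}=4C_F,&&K_q=\tfrac72C_F,&&K_g=\tfrac{67}{18}C_A-\tfrac{10}9Tn_f-\tfrac49T .
\end{aligned}\tag{4}$$

With this cut, the virtual term of $P_{kk}$ for a parton carrying a fraction $y$ of the jet momentum is $\nu_k(y)=B_k+2C_k\ln(\delta/y)$. It is included in all convolutions $\otimes$ below.

**QCD corrections.** We use the fragmenting jet function [8]. This is the probability that a massless parton $i$ produces a jet of invariant mass squared $s$ containing a parton $j$ with light-cone fraction $z$. Following Ritzmann and Waalewijn [9], we compute it by integrating collinear splitting amplitudes. In terms of the bare coupling $a_0$ we write it as

$$\delta_{ij}\,\delta(s)\,\delta(\bar z)+\sum_{n\ge1}\frac{a_0^n\,s^{-1-n\epsilon}}{\Gamma(1-n\epsilon)}\,g_n(z).\tag{5}$$

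At first order $g_1=h^{-\epsilon}P(z;\epsilon)=P+\epsilon Q+\dots$, with $Q=P'-P\ln h$. We need $g_2$ for $z<1$ through $O(\epsilon^0)$. It consists of virtual, soft and hard parts.

*Virtual corrections.* One loop multiplies the amplitude for $i\to j(z)\,k(\bar z)$ by $1+\frac12a_0c_\Gamma(-s)^{-\epsilon}r$, where $c_\Gamma=\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$. After the spin sum, $r$ has the same form in every channel:

$$r=-\frac{c_0+c_j[F(z)-1]+c_k[F(\bar z)-1]}{\epsilon^2}+\frac{\beta_0+B_i-B_j-B_k}{\epsilon}+r_0 .\tag{6}$$

Here $c_0=C_j+C_k-C_i$, $c_j=C_i+C_j-C_k$, $c_k=C_i+C_k-C_j$, and

$$F(z)={}_2F_1(1,-\epsilon;1-\epsilon;-\bar z/z)=1-\epsilon L+\epsilon^2\big(\tfrac12L^2+{\rm Li}\big)+\dots$$

For external quarks and gluons, eq. (6) is the result of Ref. [10], which includes scalar loops. The finite terms are

- $P_{qq}r_0=C_F(C_A-C_F)$ for $q\to qg$;
- $r_0=2K_g-2K_q+C_A-C_F$ for $g\to q\bar q$;
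- $P_{gg}r_0=\frac13C_A(C_A-2Tn_f+T)$ for $g\to gg$.

We derive eq. (6) for external stops in the background Feynman gauge [11]. The parent, of momentum $q$, is created together with a Wilson line along a light-like vector $n$, with $n\cdot q=1$. The background field obeys $n\cdot A=0$. Triangle graphs reduce to the Feynman-parameter integrals

$$\{X\}=\frac{\Gamma(1-2\epsilon)}{\Gamma^2(1-\epsilon)}\int d^3\alpha\;\delta\Big(1-\sum\alpha_n\Big)(\alpha_1\alpha_3)^{-1-\epsilon}X .$$

With $b=1/[\epsilon(1-2\epsilon)]$,

$$\{1\}=\frac1{\epsilon^2},\qquad\{\alpha_1\}=\{\alpha_3\}=-b,\qquad\Big\{\frac{z\alpha_3}{\alpha_1+z\alpha_2}\Big\}=\frac{F(z)}{\epsilon^2}.\tag{7}$$

Let $l$ be the loop momentum and $y=n\cdot l$. In the same normalization, a bubble with numerator $1$ equals $b$, and a bubble with numerator $1/y$ equals $-1/\epsilon^2$.

In $\tilde t\to\tilde tg$ the vertex with a real gluon has a single Lorentz structure. The background Ward identity therefore makes the vertex correction cancel the self-energy. What remains is a gluon leaving the Wilson line. It can be absorbed by the stop before the real emission, which gives a bubble with numerator $(2-y)/y$. It can also be absorbed after the emission, or emit the real gluon itself. In this order,

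$$r=C_F\Big(\frac2{\epsilon^2}+b\Big)-\Big(C_F-\frac{C_A}2\Big)\Big\{\frac{2z\alpha_3}{\alpha_1+z\alpha_2}-\alpha_3\Big\}-\frac{C_A}2\Big\{2+\frac{2\bar z\alpha_3}{\alpha_1+\bar z\alpha_2}-\alpha_1\Big\}.\tag{8}$$

The terms in $b$ cancel, leaving eq. (6) with $r_0=0$. One-loop emission from scalars has also been studied in Ref. [5].

In $g\to\tilde t(p_1)\tilde t^*(p_2)$, let $e$ be the polarization of the parent. The source couples to two gluons with momenta $l$, $q-l$ and polarizations $A$, $B$ through

$$\frac2s\big[(qB)(eA)-(qA)(eB)-(AB)(el)\big]+\frac{(nA)(eB)}y-\frac{(nB)(eA)}{\bar y}+\frac{(el)(nA)(nB)}{y\bar y}.\tag{9}$$

Insert the stop vertices $A=2p_1-l$ and $B=p_1-p_2-l$, and drop scaleless and odd integrals. Expression (9) becomes

$$4(ep_1)\Big(\frac zy+\frac{\bar z}{\bar y}-2\Big)+4(el)\Big(1-\frac h{y\bar y}\Big).$$

Feynman parametrization sets $y=\alpha_1+z\alpha_2$ and $(el)=\alpha_2(ep_1)$, which gives the first term of

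$$r=-C_A\Big\{\frac{z\alpha_3}y+\frac{\bar z\alpha_1}{\bar y}-\alpha_1-\alpha_3\Big\}+\frac{2C_A}{\epsilon^2}-(2C_F-C_A)\{\alpha_2\}+\Big(\frac{2\beta_0}\epsilon+2K_g\Big).\tag{10}$$

The second term is the gluon bubble at the source, with numerator $1/y+1/\bar y$. The third is gluon exchange between the two stops, and the last is the background self-energy. Seagull and quartic graphs are odd or scaleless. Eq. (10) has the form (6) with $r_0=2K_g-8C_F$.

*Soft gluons.* Assign to each parton the angle $\theta_n=k_{\perp n}/z_n$, so that $s_{mn}=z_mz_n|\theta_m-\theta_n|^2$. A gluon with fraction $x<\delta$ is emitted with probability

$$\frac{2a_0\,dx}{x^{1+2\epsilon}}\,\frac{d^{2-2\epsilon}\theta}{\pi^{1-\epsilon}}\;\Big|\sum_{n=j,k}{\bf T}_n\frac{\theta-\theta_n}{|\theta-\theta_n|^2}\Big|^2 .$$

Two regions contribute, and their overlap is scaleless. At wide angles, $x\theta^2\sim s$, the gluon sees only the total charge $C_i$. This region is the convolution in $s$ of the first-order term with first-order soft emission from $i$. We leave it out of $g_2$ and restore it below.

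At angles of order $|\theta_j-\theta_k|=\sqrt{s/h}$, the gluon does not change $s$ and only the interference term has a scale. It multiplies the first-order term by $a_0c_0c_\Gamma(h/\delta^2s)^\epsilon/\epsilon^2$. Adding eq. (6) cancels the double pole:

$$g_2^{V+S}=g_1\Big[\frac{\beta_0+\nu_i(1)-\nu_j(z)-\nu_k(\bar z)}\epsilon+W_0+r_0\Big],\tag{11}$$

$$W_0=\frac{c_0}2\Big[\ln^2\frac h{\delta^2}+\pi^2\Big]-c_j\big[\tfrac12L^2+{\rm Li}_2(\bar z)\big]-c_k\big[\tfrac12\bar L^2+{\rm Li}_2(z)\big].$$

*Hard radiation.* For three final partons define $y_n=1-z_n$ and

$$V_3=\theta_1-\theta_2,\qquad U_3=\frac{z_1\theta_1+z_2\theta_2}{y_3}-\theta_3,\qquad\rho_3=\frac{z_3}{y_1y_2},\qquad\ell_3=\ln\rho_3,$$

together with their cyclic permutations. Then $s=z_3y_3|U_3|^2+z_1z_2|V_3|^2/y_3$. Let $\tau$ be the share of the second term in $s$, and let $M$ be the amplitude without $g_s^2$ and without the parent propagator. The contribution to $g_2$ per $dz_1dz_2$ is

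$$\frac{(z_1z_2z_3)^{-\epsilon}}{4(1-2\epsilon)}\,\langle|M|^2\rangle .$$

The average runs over the directions of $U_3$ and $V_3$, and over $\tau$ with weight $(\tau\bar\tau)^{-\epsilon}$.

In light-cone gauge $M=M_c+\sum_nM_n$. The contact term $M_c$ is independent of the angles. The term $M_n$ describes two successive branchings, of which the first emits parton $n$. It is bilinear in $U_n$ and $V_n/|V_n|^2$, so it does not interfere with $M_c$ after averaging.

The azimuthal average of $\frac14|M_n|^2$ is $\Pi_n(\epsilon)\,\bar\tau/\tau$. Here $\Pi_n(\epsilon)=P(y_n;\epsilon)P(x;\epsilon)/y_n$ is the product of the two kernels, and $x$ is the momentum fraction in the second branching. Since $\langle\bar\tau/\tau\rangle=-(1-\epsilon)/\epsilon$, the hard contribution is

$$-\frac{(z_1z_2z_3)^{-\epsilon}}\epsilon\sum_n\Pi_n(\epsilon)+R,\qquad R=\frac14|M_c|^2+\frac12\sum_{m<n}{\rm Re}\langle M_mM_n^*\rangle-\sum_n\Pi_n .\tag{12}$$

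The interferences have integrable angular singularities, so $R$ can be computed in four dimensions.

To do so, treat the angles as complex numbers and set $t_n=U_n/V_n$ and $\hat t_n=U_n^*/V_n$. With $\xi=z_1/y_3$,

$$V_1=U_3-\xi V_3,\qquad y_1U_1=-(z_3U_3+\bar\xi V_3),\qquad|t_3|^2=\frac{\xi\bar\xi\,\bar\tau}{z_3\tau}.$$

Expand $1/(t_3-\xi)$ in a geometric series on either side of $|t_3|=\xi$, which corresponds to $\tau=\rho_2$. Averaging first over the phase and then over $\tau$ gives

$$\langle t_1t_3\rangle=-\rho_2,\qquad\langle t_1t_3^*\rangle=-\rho_2-\frac{z_2\ell_2}{z_1z_3},\qquad\langle\hat t_1\hat t_3^*\rangle=-\rho_2(1+\ell_2).\tag{13}$$

These three averages and their cyclic permutations suffice for all channels.

The amplitudes follow from $p_m\cdot\varepsilon_n=z_m\,\varepsilon_{\perp n}\cdot(\theta_n-\theta_m)$, the seagull vertex $-\varepsilon_1\cdot\varepsilon_2$, and the two-gluon current

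$$\frac{2[T^1,T^2]}{s_{12}}\Big[(p_1\varepsilon_2)\varepsilon_1-(p_2\varepsilon_1)\varepsilon_2-(\varepsilon_1\varepsilon_2)\frac{z_2p_1-z_1p_2}{y_3}\Big]$$

or its crossed form. For one stop line and two gluons, the two colour orderings have coefficients $\mathcal A=\sigma+X-Y$ and $\mathcal B=\sigma+X'+Y$. They are listed in Table 1, where $\kappa_3=(1+z_3)(z_2-z_1)/y_3^2$ is the instantaneous gluon exchange.

| | $\sigma$ | $X$ | $X'$ | $Y$ |
|---|---|---|---|---|
| $\tilde t\to g_1g_2\tilde t_3$ | 1 | $-\frac{2y_1}{z_2}t_1^*$ | $\frac{2y_2}{z_1}t_2$ | $\kappa_3-\frac{2z_3}{y_3}\big(\frac{z_1}{z_2}t_3^*+\frac{z_2}{z_1}t_3\big)$ |
| | 0 | $-\frac{2y_1}{z_2}\hat t_1$ | $\frac{2y_2}{z_1}\hat t_2$ | $-\frac{2z_3y_3}{z_1z_2}\hat t_3$ |
| $g\to\tilde t_1\tilde t_2^*g_3$ | 1 | $-\frac{2z_2y_2}{z_3}t_2^*$ | $\frac{2z_1y_1}{z_3}t_1^*$ | $-\kappa_3-\frac2{y_3}(t_3+z_3^2t_3^*)$ |
| | 0 | $-\frac{2z_2y_2}{z_3}\hat t_2$ | $\frac{2z_1y_1}{z_3}\hat t_1$ | $-2y_3\hat t_3$ |

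*Table 1: The two independent gluon helicity configurations of each channel. Subscripts label momenta.*

Each row contributes $C_F|\mathcal A+\mathcal B|^2-C_A{\rm Re}\,\mathcal A\mathcal B^*$ to $|M|^2$, multiplied by $2C_F$ for a stop parent and by $T$ for a gluon parent. Define

$$w=\frac{2z_3}{z_1z_2},\qquad\omega=\frac{z_1z_2}{z_3},\qquad E_3=\frac{\kappa_3^2}4-\frac{2z_1z_2z_3}{y_3^4}.$$

For $\tilde t\to g_1g_2\tilde t_3$ one has $\Pi_1=\Pi_2=2C_F^2w$ and $\Pi_3=C_FC_A(2w-8z_3/y_3^2+4z_1z_2z_3/y_3^4)$. Eq. (13) then gives

$$\frac R{C_F}=(2C_F-C_A)w\ell_3+2C_F+C_A\Big[2E_3-\frac12+\Big(w+\frac{2y_2}{z_1y_3}\Big)\ell_1+\Big(w+\frac{2y_1}{z_2y_3}\Big)\ell_2\Big].\tag{14}$$

For $g\to\tilde t_1\tilde t_2^*g_3$ one has $\Pi_1=\Pi_2=2C_FT\omega$ and $\Pi_3=C_AT(2\omega+4z_1z_2/y_3^2+2z_1z_2z_3/y_3^4)$, and

$$\frac RT=(2C_F-C_A)(2\omega+1)\ell_3+C_F+C_A\Big[E_3-\frac14+\Big(\omega+\frac{z_1y_2}{y_3}\Big)\ell_1+\Big(\omega+\frac{z_2y_1}{y_3}\Big)\ell_2\Big].\tag{15}$$

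For $\tilde t_0\to\tilde t_1\tilde t_2^*\tilde t_3$ the amplitude is

$$M=T^a_{30}T^a_{12}\Big[\kappa_3+\frac{2z_3}{y_3}(t_3+t_3^*)\Big]-\eta\,\delta_{30}\delta_{12}+(1\leftrightarrow3).$$

The exchange $1\leftrightarrow3$ sends $t_3$ to $-t_1$ and defines $\kappa_1$ and $E_1$. The product of the two square brackets averages to $\kappa_1\kappa_3+16\rho_2\bar\rho_2+8\rho_2\ell_2$, whose rational part equals $3-\kappa_1-\kappa_3$. With $C_-=C_F(C_F-\frac12C_A)$,

$$R=C_FT(E_1+E_3)+\tfrac12C_-(3-\kappa_1-\kappa_3+8\rho_2\ell_2)-\tfrac12\eta C_F(\kappa_1+\kappa_3)+\tfrac12(N+1)\eta^2 .\tag{16}$$

Channels with one stop line and one quark line have a single graph, so $R=\frac14C_FT\sum\kappa_3^2-\Pi_3$. For a quark parent, replace $1+z_3$ by $2\sqrt{z_3}$ in $\kappa_3$. For each of the two helicity states of a quark pair, replace $z_2-z_1$ by $2\sqrt{z_1z_2}$.

**Fragmentation.** The Laplace transform of eq. (5) at unit argument is $G=1-a_0g_1/\epsilon-a_0^2g_2/(2\epsilon)$, with $a_0=a(1-\beta_0a/\epsilon)$ for a suitable choice of $\mu$. Collinear factorization [8,9] states that

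$$G_{ij}=Z_i\,(J\otimes\hat D)_{ij},\qquad\hat D=1-\frac{aP}\epsilon+a^2\Big[\frac{P\otimes P+\beta_0P}{2\epsilon^2}-\frac{P^{(1)}}{2\epsilon}\Big],\tag{17}$$

where $J$ is finite and $Z_i$ does not depend on $z$. Finite factors may be moved between $Z_i$ and $J$.

Soft gluons contribute $2aC_i\delta^{-\epsilon}/\epsilon^2$ to $G$ at first order. We therefore choose

$$Z_i=1+a\Big[\frac{2C_i\delta^{-\epsilon}}{\epsilon^2}+\frac{\nu_i(1)}\epsilon\Big]+O(a^2),$$

which gives $J=1-aQ$. Division by $Z_i$ removes the wide-angle soft region exactly. For $z<1$, the second-order term of $G/Z_i$ is then $-g_2/(2\epsilon)+[\beta_0+\nu_i(1)]g_1/\epsilon^2$.

The poles of eqs. (11) and (12) add up to $\{[\beta_0+2\nu_i(1)]P-P\otimes P\}/\epsilon$. This reproduces the double pole of eq. (17). The single pole gives

$$P^{(1)}=g_2\big|_{\epsilon^0}-2[\beta_0+\nu_i(1)]\,Q+2\,Q\otimes P .\tag{18}$$

The first term of eq. (12) enters eq. (18) in two ways.

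- If the observed parton comes from the second branching, its finite part is $-[Q(y)P(x)+P(y)Q(x)-P(y)P(x)\ln y]/y$, with $y=y_n$ and $x=z/y$. Adding the real part of $2Q\otimes P$ turns this into $[P'(y)P(x)-P(y)P'(x)]/y+\Pi_n\Lambda_n$, where $\Lambda_n=\ln(x\bar x/\bar y)=\ell_1+\ell_2+\ell_3-2\ell_n$.
- If the second branching is unobserved, eq. (3) with $\delta\to\delta/\bar z$ gives $\nu_k(\bar z)(Q-\bar LP)-P[C_k\ln^2(\delta/\bar z)+2\zeta_2C_k-K_k]$.

The remaining multiples of $Q$ sum to $[\nu_j(z)-\nu_i(1)-\beta_0]Q$. Collecting terms, with $\Delta=\ln(h/\delta)$,

$$P^{(1)}=P'\otimes P-P\otimes P'-\beta_0P'+(W+r_0)P+\int du\,\Big[R+\sum_{n\ \rm unobserved}\Pi_n\Lambda_n\Big],\tag{19}$$

$$\begin{aligned}
W={}&(2C_j+C_k-2C_i)\Delta^2+C_iL^2+(C_i-C_j)(\bar L^2-4\zeta_2)+(4C_i-2C_j)L\bar L\\
&+2(C_k-C_j){\rm Li}+(\beta_0+B_i-B_j)(L+\bar L)-B_k\bar L+K_k .
\end{aligned}\tag{20}$$

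The unobserved partons have fractions $u$ and $\bar z-u$. The integral is summed over channels and carries a factor $\frac12$ when these two partons are identical.

From now on $y=z+u$. The logarithms belonging to the partons with fractions $z$, $u$ and $\bar y$ are

$$\ell_z=\ln\frac z{y\bar u},\qquad\ell_u=\ln\frac u{y\bar z},\qquad\ell_r=\ln\frac{\bar y}{\bar u\bar z},$$

and we write $\Lambda=\ell_z+\ell_u-\ell_r$. The reflection $u\leftrightarrow\bar y$ exchanges $\ell_u$ and $\ell_r$. The integrals we need are listed in Table 2, where

$$S_2=-2{\rm Li}_2(-z)-2L\ln(1+z)+\tfrac12L^2-\zeta_2,\qquad\phi=\frac1z-z^2 .$$

| integrand | integral | integrand | integral |
|---|---|---|---|
| $\ell_z$ or $\Lambda$ | $(1+z)L+2\bar z$ | $\ell_u$ or $\ell_r$ | $zL$ |
| $\ell_z/u$ or $\Lambda/y$ | $-\frac12L^2$ | $\ell_u/u$ | $-\frac12\Delta^2-{\rm Li}$ |
| $\ell_r/u$ | ${\rm Li}-\zeta_2$ | $\ell_u/y$ | $-{\rm Li}$ |
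| $\ell_z/y$ | $-S_2$ | $\Lambda/y^2$ | $-2L-f$ |
| $zu\bar y\Lambda/y^4$ | $(z-\frac13z^2)L+\frac32\bar z-\frac5{18}\phi$ | $u\ell_u$ | $-\frac12z(\bar z+zL)$ |
| $u\bar y\ell_z/z$ | $\frac16(\frac1z-3-3z+z^2)L-\frac32\bar z+\frac5{18}\phi$ | $u^2\ell_u$ | $-\frac13z(\frac12\bar z^2-h-z^2L)$ |

*Table 2: Integrals over $\delta<u<\bar z$ for $\delta\to0$.*

Two rational integrals are also needed. The integral of $E_3$ is $\bar z/12$ if parton 3 is observed, and $\frac94\bar z+(1+z)L$ otherwise. The integral of $\kappa_3$ is $-\chi$, $\chi$ or $0$ if parton 1, 2 or 3 is observed, where $\chi=5\bar z+2(1+z)L$.

With eqs. (14) and (15), the integrands in eq. (19) become, up to the reflection,

$$\begin{aligned}
\tilde t\to\tilde t:\quad&C_F^2(3w\ell_z+1)+C_FC_A\Big[E_3-\frac14-\frac w2\ell_z+\Big(w+\frac{2y}{u\bar z}\Big)\ell_u\Big],\\
\tilde t\to g:\quad&2C_F^2\big[w(\ell_z-\ell_u+2\ell_r)+1\big]\\
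&+C_FC_A\Big[\Big(3w-\frac{8\bar y}{y^2}+\frac{4zu\bar y}{y^4}\Big)\Lambda+2E_3-\frac12+\frac{2\bar z\ell_u}{uy}+\frac{2\bar u\ell_z}{zy}\Big],\\
g\to\tilde t:\quad&C_FT\big[2\omega(\ell_z-\ell_u+3\ell_r)+2\ell_r+1\big]\\
&+C_AT\Big[\Big(3\omega+\frac{4zu}{y^2}+\frac{2zu\bar y}{y^4}\Big)\Lambda-(\omega+1)\ell_r+E_3-\frac14+\frac{z\bar u\ell_z+u\bar z\ell_u}y\Big],\\
g\to g:\quad&C_FT\big[(8\omega+2)\ell_z+1\big]+C_AT\Big[E_3-\frac14-(2\omega+1)\ell_z+2\Big(\omega+\frac{uy}{\bar z}\Big)\ell_u\Big].
\end{aligned}\tag{21}$$

In the four cases, $w=p/u+p/\bar y$, $w=f/u-2/z$, $\omega=h/\bar y-z$ and $\omega=u\bar y/z$, respectively.

For $\tilde t\to\tilde t$, the first line integrates to

$$C_F^2(\bar z-3pL^2)+C_FC_A\big[p\big(\tfrac12L^2-\Delta^2-{\rm Li}-\zeta_2+L\big)-\tfrac16\bar z\big].$$

The $C_-$ term of eq. (16) adds $C_-[4\bar z+(1+z)L+2p(L+{\rm Li})]$. Unobserved quark and stop pairs add $C_FT\bar z(n_f/3+1/12)$.

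The terms with $P'$ vanish for $\tilde t\to g$. For $g\to g$ the stop part of $P'\otimes P$ is $2C_FT\bar z^3/(3z)$. For $g\to\tilde t$ they require

$$h\otimes P_{\tilde t\tilde t}=2C_Fh(\bar L-L),\qquad P_{gg}\otimes h=\beta_0h+C_A\Big[2h\bar L-6h-4zL+\frac{\bar z^3}{3z}\Big].$$

Finally, a stop or quark can radiate a gluon that splits into a pair containing the observed parton. Including the $P'$ terms, eq. (19) then equals $C_FT\int du/y^2$ of

$$\begin{aligned}
\tilde t\to\tilde t,\ \tilde t^*:\quad&2\bar yx\bar x(\Lambda-2)+\tfrac14(2-y)^2(1-2x)^2,\\
\tilde t\to q:\quad&2\bar y\big[(1-2x\bar x)(\Lambda-1)+2x\bar x\big]+2x\bar x(2-y)^2,\\
q\to\tilde t:\quad&(1+\bar y^2)x\bar x(\Lambda-2)-y^2x\bar x+\bar y(1-2x)^2 .
\end{aligned}$$

We call the first of these contributions $P^S$.

Inserting Table 2, the cut $\delta$ cancels in every channel. For $z<1$, the two-loop corrections to the three splitting functions of Ref. [1] are

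$$\begin{aligned}
P^{(1)}_{\tilde t\tilde t}={}&C_F^2\big[2pL(1+\bar L-L)+\bar z\big]+C_FC_A\big[p\big(\tfrac12L^2-\zeta_2\big)-\tfrac16\bar z\big]\\
&+C_Fp\,(\beta_0L+K_g)+\tfrac1{12}C_FT(4n_f+1)\bar z+C_-\big[4\bar z+(1+z)L\big]\\
&+\tfrac12\eta C_F\chi+\tfrac12(N+1)\eta^2\bar z+P^S,
\end{aligned}\tag{22}$$

$$\begin{aligned}
P^{(1)}_{\tilde tg}={}&C_F^2\big[2\bar z-12L+f(\bar L^2+4L\bar L+8{\rm Li}-8\zeta_2)\big]\\
&+C_FC_A\Big[10\bar z-\tfrac{10}9\phi+\Big(10-\frac8z+6z-\frac43z^2\Big)L-4L^2+f(-z)S_2\\
&\qquad\qquad-f\big(\tfrac32L^2+\bar L^2+2L\bar L+8{\rm Li}-7\zeta_2\big)\Big],
\end{aligned}\tag{23}$$

$$\begin{aligned}
P^{(1)}_{g\tilde t}={}&C_FT\Big[\bar z-6z^2L-h\big((L+\bar L)^2+8{\rm Li}-6\zeta_2+4L+2\bar L+8\big)\Big]\\
&+C_AT\Big[6(1-z^2)-\tfrac89\phi+\big(1+3z+\tfrac{10}3z^2\big)L-2zL^2+h(-z)S_2\\
&\qquad\qquad+h\big(\bar L^2-\tfrac12L^2+4L\bar L+8{\rm Li}-7\zeta_2-2\bar L\big)\Big]\\
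&+2Th\big[\beta_0(L+\bar L-1)+K_g\big].
\end{aligned}\tag{24}$$

The transitions that first occur at this order are

$$\begin{aligned}
P^{(1)}_{\tilde t\tilde t^*}&=C_-\big[2p(-z)S_2-\tfrac74\bar z-(1+z)L\big]-\tfrac12\eta C_F\chi+\tfrac14(N+1)\eta^2\bar z+P^S,\\
P^S&=C_FT\big[\tfrac{25}4\bar z-\tfrac89\phi+\big(1+3z-\tfrac23z^2\big)L\big],
\end{aligned}\tag{25}$$

and, for each quark or antiquark species,

$$\begin{aligned}
P^{(1)}_{\tilde tq}&=C_FT\Big[-\frac{20}{9z}-8+12z-\frac{16}9z^2-\Big(6+6z-\frac43z^2\Big)L+L^2\Big],\\
P^{(1)}_{q\tilde t}&=C_FT\Big[-\frac8{9z}+6-2z-\frac{28}9z^2+\Big(1+5z+\frac43z^2\Big)L-\frac z2L^2\Big].
\end{aligned}\tag{26}$$

At $z=1$ the poles $1/\bar z$ are read as plus distributions. Conservation of stop number, $\int dz\,(P^{(1)}_{\tilde t\tilde t}-P^{(1)}_{\tilde t\tilde t^*})=0$, then fixes the coefficient of $\delta(\bar z)$ in $P^{(1)}_{\tilde t\tilde t}$:

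$$\begin{aligned}
B^{(1)}_{\tilde t}={}&C_F^2\big(6\zeta_3-4\zeta_2-\tfrac78\big)+C_FC_A\big(\tfrac{583}{144}+\tfrac{11}3\zeta_2-3\zeta_3\big)\\
&-C_FTn_f\big(\tfrac{19}{18}+\tfrac43\zeta_2\big)-C_FT\big(\tfrac{43}{72}+\tfrac13\zeta_2\big)-\tfrac18(N+1)\eta^2 .
\end{aligned}\tag{27}$$

Three of the QCD kernels of Ref. [3] receive stop contributions. Their endpoint terms follow from quark number and momentum conservation:

$$\begin{aligned}
P^{(1)}_{qq}\big|_{\tilde t}&=-C_FT\big[p_q\big(\tfrac16L+\tfrac49\big)+\tfrac13\bar z+\big(\tfrac7{24}+\tfrac13\zeta_2\big)\delta(\bar z)\big],\\
P^{(1)}_{gq}\big|_{\tilde t}&=-T^2\big[\tfrac13+(1-2h)\big(\tfrac13L+\tfrac13\bar L+\tfrac59\big)\big],
\end{aligned}\tag{28}$$

$$\begin{aligned}
P^{(1)}_{gg}\big|_{\tilde t}={}&C_FT\Big[\Big(\frac4{3z}-2-2z+\frac43z^2\Big)L+\frac{26}9\phi-9\bar z-\delta(\bar z)\Big]\\
&-C_AT\Big[p_g\Big(\frac23L+\frac89\Big)+\frac{1+z}3L+\frac59\phi-\frac{\bar z}2+\frac13\delta(\bar z)\Big].
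\end{aligned}\tag{29}$$

Together with charge conjugation, eqs. (22)–(29) complete the two-loop evolution matrix. They pass the following tests.

(i) Momentum conservation in a stop jet was not used in the derivation. Eqs. (22) and (25) give

$$\int_0^1dz\,\big[\bar zP^{(1)}_{\tilde t\tilde t}-(1+z)P^{(1)}_{\tilde t\tilde t^*}\big]=C_F^2\big(\tfrac{35}6-4\zeta_2\big)+\tfrac54C_FC_A-\tfrac23C_FTn_f .$$

Eqs. (23) and (26) give the same value for $\int dz\,z\,[P^{(1)}_{\tilde tg}+2n_fP^{(1)}_{\tilde tq}]$, as they must. In a quark jet, the stop terms of $P^{(1)}_{qq}$ and $2P^{(1)}_{q\tilde t}$ have second moments $\pm\frac{14}{27}C_FT$ and cancel.

(ii) In the gluon momentum sum rule, all terms in $\zeta_2$, $T^2$ and $T^2n_f$ cancel. The endpoint term $-C_FT$ equals the corresponding term of the two-loop $\beta$ function, as required in an abelian theory.

(iii) Applied to quarks, eq. (19) reproduces the pure-singlet kernel and the $n_f$ terms of $P^{(1)}_{qq}$ and $P^{(1)}_{gq}$ in Ref. [3].

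(iv) The transversity kernel of quarks also starts with $C_Fp$. For $n_f$ quarks, the terms proportional to $p$ and $p(-z)$ in eqs. (22) and (25) agree with its two-loop form [12], once the term $B_qC_FpL$ there is replaced by $B_{\tilde t}C_FpL$.

Two one-loop ingredients complete the stop spectrum at next-to-leading logarithmic accuracy. We obtain them as for heavy quarks [13]. The first is the initial condition. The quasi-collinear splitting of massive scalars [14] gives

$$a\,P(z;\epsilon)\int dk_\perp^2\,\frac{(\mu^2/k_\perp^2)^\epsilon\,k_\perp^2}{(k_\perp^2+m_0^2)^2}=a\,P(z;\epsilon)\Big[\frac1\epsilon+\ln\frac{\mu^2}{m_0^2}-1\Big]+O(\epsilon),$$

with $m_0=\bar zm$ for $\tilde t\to\tilde t$ and $m_0=m$ for $g\to\tilde t$. After subtracting the pole and imposing stop number conservation, the fragmentation functions into a stop at $\mu=m$ are

$$D_{\tilde t}=\delta(\bar z)-aC_F\big[p\,(2\bar L+1)\big]_+,\qquad D_g,\ D_q,\ D_{\tilde t^*}=O(a^2).\tag{30}$$

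The second ingredient is the set of coefficient functions. In terms of the scaled stop and antistop energies, the massless limit of the distribution in Ref. [1] is

$$\frac1\sigma\frac{d\sigma}{dx_1dx_2}=aC_F\Big[4+\frac{2(x_1+x_2-1)}{\bar x_1\bar x_2}\Big].$$

Its singular term is unchanged in $4-2\epsilon$ dimensions, while the phase space supplies the factor $[\bar x_1\bar x_2(x_1+x_2-1)]^{-\epsilon}$. Integrate over one variable and subtract the poles at $\mu=E_{\rm cm}$. Normalized to the total cross section, the result is

$$\mathcal C_{\tilde t}=\mathcal C_{\tilde t^*}=\delta(\bar z)+aC_F\big[p\,(2L+\bar L-1)+4z\big]_+,\qquad\mathcal C_g=aC_F\big[2f(2L+\bar L)+4z\big].\tag{31}$$

Up to power corrections, the stop spectrum is $\sum_i\mathcal C_i\otimes D_i(E_{\rm cm})$, where the $D_i$ are evolved from eq. (30) by eq. (1).

As an application, consider the mean energy fraction kept by the leading stop, defined by the stop-minus-antistop distribution in the stop jet. The second moments of eqs. (22), (25), (30) and (31) give

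$$\langle x\rangle^{PT}=\Big[1+\frac{17}6C_F\,a(E_{\rm cm})\Big]\big[1-2C_F\,a(m)\big]\exp\int_{m^2}^{E_{\rm cm}^2}\frac{d\mu^2}{\mu^2}\big[-C_Fa+\gamma^{(1)}a^2\big],\tag{32}$$

$$\begin{aligned}
\gamma^{(1)}={}&C_F^2\big(2\zeta_2-\tfrac{25}9\big)+C_FC_A\big(\zeta_2-\tfrac{25}9\big)+C_-\big(\tfrac{425}{36}-10\zeta_2+4\zeta_3\big)\\
&+\tfrac13C_FT(2n_f+1)+\tfrac19\eta C_F-\tfrac1{12}(N+1)\eta^2\\
\simeq{}&-3.435+0.444\,n_f+0.148\,\eta-0.333\,\eta^2 .
\end{aligned}$$

Here $a$ runs at two loops and $\eta$ at one loop. Keeping only $-C_Fa$, with one-loop running, returns the power law of Ref. [1], with the $\beta$ function of the particle content assumed here. Eq. (32) adds all terms of order $\alpha_s^{n+1}\ln^n(E_{\rm cm}^2/m^2)$. The kernels (22)–(29) and the initial condition (30) do not depend on the production process, so for energetic stops in hadron collisions only the coefficient functions change.

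**References**

[1] W. Beenakker, R. Höpker and P.M. Zerwas, Phys. Lett. **B349** (1995) 463, hep-ph/9501292.

[2] C. Kounnas and D.A. Ross, Nucl. Phys. **B214** (1983) 317; S.K. Jones and C.H. Llewellyn Smith, Nucl. Phys. **B217** (1983) 145; W. Beenakker, R. Höpker, M. Spira and P.M. Zerwas, hep-ph/9610490.

[3] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. **B175** (1980) 27; W. Furmanski and R. Petronzio, Phys. Lett. **B97** (1980) 437.

[4] T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2604.09534; *The four-loop singlet splitting functions in QCD*, arXiv:2612.35710.

[5] J.M. Campbell, S. Höche, M. Knobbe, C.T. Preuss and D. Reichelt, arXiv:2505.10408; *Massive tree-level splitting functions beyond kinematical limits*, arXiv:2512.07025.

[6] A.V. Kotikov, L.N. Lipatov and V.N. Velizhanin, Phys. Lett. **B557** (2003) 114; A.V. Belitsky, G.P. Korchemsky and D. Müller, hep-th/0509121.

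[7] A.N. Manashov, S. Moch and L.A. Shumilov, arXiv:2506.05132; M. Chakraborty and L.A. Shumilov, arXiv:2609.34323.

[8] M. Procura and I.W. Stewart, Phys. Rev. **D81** (2010) 074009; A. Jain, M. Procura and W.J. Waalewijn, JHEP **05** (2011) 035.

[9] M. Ritzmann and W.J. Waalewijn, arXiv:1407.3272. For evolution kernels from splitting amplitudes see also D.A. Kosower and P. Uwer, Nucl. Phys. **B674** (2003) 365.

[10] Z. Bern, V. Del Duca, W.B. Kilgore and C.R. Schmidt, hep-ph/9903516; D.A. Kosower and P. Uwer, hep-ph/9903515.

[11] L.F. Abbott, Nucl. Phys. **B185** (1981) 189. For the self-energy see D. Binosi and J. Papavassiliou, Phys. Rep. **479** (2009) 1.

[12] M. Stratmann and W. Vogelsang, hep-ph/0108241.

[13] B. Mele and P. Nason, Nucl. Phys. **B361** (1991) 626; M. Cacciari and S. Catani, Nucl. Phys. **B617** (2001) 253.

[14] S. Catani, S. Dittmaier and Z. Trócsányi, Phys. Lett. **B500** (2001) 149.
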